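\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Null cones, positivity and the Erd\H os-Falconer distance problem
on spheres in vector spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hart, Iosevich, Koh and Rudnev on
distances determined by subsets of the unit sphere in $\F_q^d$. Its hardest
claim is that, for even $d$, any $Cq^{d/2}$ points of the sphere determine
every distance. We prove this with $C$ any number greater than $3$ by placing
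two copies of the sphere on a null cone in $\F_q^{d+2}$ and using the
non-negativity of one sum of squares. The only exponential sum involved is the
quadratic Gauss sum. We also prove the remaining claims, including sharpness
for every odd $q$, and the underlying point-hyperplane incidence theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be an odd prime power and let $\F_q$ be the field of order $q$. For
$x\in\F_q^d$ write $\|x\|=x\cdot x$, and for $E\subset\F_q^d$ write
$$\Delta(E)=\{\|x-y\|:\ x,y\in E\}.$$
How many points of the sphere
$$S=\{x\in\F_q^d:\ \|x\|=1\}$$
must $E$ contain before we can be sure that $\Delta(E)=\F_q$?

The study of distance sets over finite fields began with Bourgain, Katz and
Tao (\cite{BKT04}). For sets that are not confined to a sphere, Iosevich and
Rudnev (\cite{IR07}) obtained the following.

\begin{theorem}[\cite{IR07}]
Every $E\subset\F_q^d$ with at least $4q^{\frac{d+1}{2}}$ elements satisfies
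$\Delta(E)=\F_q$.
\end{theorem}

Hart, Iosevich, Koh and Rudnev (\cite{HIKR}) showed that this exponent cannot
be lowered in odd dimensions. They also showed that on the sphere
$Cq^{\frac d2}$ points give a positive proportion of the distances, that they
give all distances when $d$ is even, and that the latter conclusion is sharp.
Their result is Theorem \ref{sphere} below.

The positive proportion follows quickly from their general incidence theorem.
Obtaining all distances is much harder, and takes up the longest argument of
\cite{HIKR}. There one applies the Cauchy-Schwarz inequality and inserts the
Fourier transform of $S$. One then estimates a series of character sums,
separated according to whether $y=y'$, $y\cdot y'=\pm1$, $y\cdot y'=2t^2-1$, or
none of these holds. Finally one solves an inequality in which the largest
error term appears on both sides.

A second approach is spectral. Vinh (\cite{V08}) reproved the positive
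proportion statement from eigenvalue bounds of Bannai, Shimabukuro and Tanaka
(\cite{BST04}). These rest on the character tables of association schemes of
orthogonal groups (\cite{BHS90}). His graphs have lines as vertices, so they do
not distinguish the dot products $t$ and $-t$.

The aim of this paper is to replace both the character sum analysis and the
character tables by a positivity argument. We add two coordinates, so that
$x\cdot y=t$ becomes an orthogonality relation between null vectors. In even
dimensions that relation satisfies a strong one-sided bound, because the null
cone is essentially its own Fourier transform. The one-sided bound reduces
every $t\neq\pm1$ to $t=1$. When $t=1$ one coefficient of the enlarged form is
free, and changing it reverses the side of the bound. The complete argument
occupies Sections \ref{seccone} and \ref{secsph}.

\section{Statement of results}

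\subsection{Key incidence estimates}

Fix a non-trivial additive character $\chi$ of $\F_q$. We identify a set with
its indicator function and put
$$\widehat E(k)=q^{-d}\sum_{x\in E}\chi(-x\cdot k),\qquad
l_k=\{sk:\ s\in\F_q^*\},$$
$$\nu(t)=|\{(x,y)\in E\times E:\ x\cdot y=t\}|,\qquad R(t)=\nu(t)-|E|^2q^{-1}.$$
The first statement is the general incidence theorem of \cite{HIKR}.

\begin{theorem}[{\cite[Theorem 2.1]{HIKR}}]\label{geom}
For every $E\subset\F_q^d$,
\begin{equation}\label{L2}
\sum_{t\in\F_q}\nu^2(t)\le\frac{|E|^4}{q}
+|E|q^{2d-1}\sum_{k\ne0}|E\cap l_k|\,|\widehat E(k)|^2+\frac{q-1}{q}|E|^3E(0).
\end{equation}
In addition,
\begin{equation}\label{pointwise}
|R(t)|\le|E|q^{\frac{d-1}{2}}\quad(t\ne0),\qquad |R(0)|\le|E|q^{\frac d2}.
\end{equation}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{HIKR} the last term of (\ref{L2}) is stated with
$|E|^2$, although the proof there gives $|E|^3$. The cube is the correct
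reading. For $E=\{0,(1,0,\dots,0)\}$ the left side is $10$, while the right
side with $|E|^2$ would be $8+4/q$.
\end{remark}

On an even-dimensional sphere we improve (\ref{pointwise}) by a factor of order
$\sqrt q$, and the value $t=0$ is no longer exceptional. Let
\begin{equation}\label{h}
h(a)=\one_{a=0}-\frac1q=\frac1q\sum_{s\ne0}\chi(sa),\qquad a\in\F_q.
\end{equation}
Note that $h(sa)=h(a)$ for $s\ne0$. Define real symmetric matrices, indexed by
$S$, by
$$A_t=\big(h(x\cdot y-t)\big)_{x,y\in S}.$$

\begin{theorem}\label{key}
Let $d$ be even and put $\lambda=q^{\frac d2}/(q-1)$. For every $t\in\F_q$ the
operator norm of $A_t$ is at most $2\lambda$. In particular, every
$E\subset S$ satisfies
\begin{equation}\label{sphpoint}
|R(t)|\le2\lambda|E|\le3q^{\frac{d-2}{2}}|E|\qquad\text{for all }t\in\F_q.
\end{equation}
\end{theorem}

\begin{remark}
The argument of \cite{HIKR} gives (\ref{sphpoint}), up to a constant, with an
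additional term $q^{\frac{d-4}{4}}|E|^{\frac32}$. Eigenvalue bounds of order
$q^{\frac{d-2}{2}}$ for the corresponding graphs on lines are in \cite{BST04}.
Our contribution is the proof rather than the order of magnitude.
\end{remark}

\subsection{Distance set results}

The main theorem is \cite[Theorem 2.8]{HIKR}, which we state with explicit
constants. It holds for every odd $q$.

\begin{theorem}\label{sphere}
Let $d\ge3$.
\begin{enumerate}
\item If $E\subset S$ and $|E|>3q^{\frac d2}$, then $|\Delta(E)|>\frac79q$.
\item If $d$ is even, $E\subset S$ and $|E|>3q^{\frac d2}$, then
$\Delta(E)=\F_q$.
\item If $d$ is even, some $E\subset S$ has $|E|\ge\frac29q^{\frac d2}$ and
$\Delta(E)\ne\F_q$.
\item If $d$ is odd, $E\subset S$ and $|E|>3q^{\frac{d+1}2}$, then
$\Delta(E)=\F_q$.
\item If $d$ is odd, some $E\subset S$ has $|E|\ge\frac29q^{\frac{d+1}2}$ and
$\Delta(E)\ne\F_q$.
\end{enumerate}
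\end{theorem}

\subsection{Acknowledgement of earlier ideas}

The simplification offered here lies in claims (ii) and (iv). Theorem
\ref{geom} and claim (i) already had short proofs (\cite{HI07},
\cite{HIKR}; see also the second moment method of Murphy and Petridis,
\cite{MP16}). We prove them by standard means to keep the paper
self-contained. The first construction in Section \ref{secopt} is essentially
that of \cite{HIKR} in other coordinates. The second covers the remaining pairs
$(q,d)$.

Lemma \ref{cone} is a version of the classical one-sided eigenvalue bound for
the strongly regular graph of a quadric (see \cite{BVM22}). Passing to all
dilates on a cone, and exploiting the sign of the Gauss sum, are ideas used in
incidence geometry by Koh, Lee and Pham (\cite{KLP20}) and by Koh and Pham
(\cite{KP20a}, \cite{KP20b}). The closest of these works is \cite{KP20b}, which
lifts a sphere to a cone in $\F_q^{d+1}$ when $d\equiv q\equiv3\pmod4$. More
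recently, Pham and Xue (\cite{PX26}) embedded level sets in projective quadrics
to prove extension estimates, and Zhang (\cite{Z26}) applied Delsarte's
positivity method to the unrestricted distance problem. The step that we have
not seen elsewhere is the one in Section \ref{secsph}, which uses two copies of
the sphere and a cone of adjustable sign.

\section{Proof of geometric results: Theorems \ref{geom} and \ref{key}}

\subsection{Proof of the $L^2$ estimate (\ref{L2})}

By (\ref{h}),
\begin{equation}\label{RT}
R(t)=\sum_{x,y\in E}h(x\cdot y-t)=\frac1q\sum_{s\ne0}\chi(st)T(s),
\end{equation}
where $T(s)=\sum_{x,y\in E}\chi(-sx\cdot y)=q^d\sum_{x\in E}\widehat E(sx)$.
Since $\sum_tR(t)=0$, orthogonality and the Cauchy-Schwarz inequality give
\begin{equation}\label{var}
\sum_t\nu^2(t)-\frac{|E|^4}q=\sum_tR^2(t)=\frac1q\sum_{s\ne0}|T(s)|^2
\le|E|q^{2d-1}\sum_{s\ne0}\sum_{x\in E}|\widehat E(sx)|^2.
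\end{equation}
A vector $k\ne0$ occurs as $sx$ exactly $|E\cap l_k|$ times. The origin occurs
$(q-1)E(0)$ times, and $\widehat E(0)=q^{-d}|E|$. This gives (\ref{L2}).

\subsection{Proof of the point-wise estimate (\ref{pointwise})}

For $X,Y\subset\F_q^n$, Cauchy-Schwarz and orthogonality give Vinogradov's
inequality
$$\Big|\sum_{z\in X}\sum_{w\in Y}\chi(z\cdot w)\Big|^2
\le|X|\sum_{z\in\F_q^n}\Big|\sum_{w\in Y}\chi(z\cdot w)\Big|^2=q^n|X||Y|.$$
Taking $X=-sE$ and $Y=E$ shows that $|T(s)|\le q^{\frac d2}|E|$ for $s\neq0$.
The bound for $R(0)$ then follows from (\ref{RT}). For $t\ne0$ take $n=d+1$ and
$$X=\{s(x,1):\ s\ne0,\ x\in E\},\qquad Y=\{s(y,-t):\ s\ne0,\ y\in E\}.$$
Both sets have $(q-1)|E|$ elements, and the double sum equals $q(q-1)R(t)$.
Hence $q|R(t)|\le q^{\frac{d+1}2}|E|$, as required.

\subsection{A one-sided estimate on the null cone}\label{seccone}

Let $\eta$ be the quadratic character of $\F_q^*$ and let
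$g=\sum_u\chi(u^2)$. We use the standard facts (\cite[Chapter 5]{LN83})
\begin{equation}\label{gauss}
g^2=\eta(-1)q,\qquad
\sum_{u\in\F_q}\chi(au^2+2bu)=\eta(a)\,g\,\chi(-b^2/a)\quad(a\ne0).
\end{equation}
Let $d$ be even and $n=d+2$. For $c\in\F_q^*$, equip $\F_q^n$ with the form
$$\langle z,w\rangle=z_1w_1+\dots+z_dw_d-z_{d+1}w_{d+1}-c\,z_{d+2}w_{d+2},$$
and put $\epsilon_c=\eta\big((-1)^{n/2}c\big)$. A non-zero vector $z$ is
\emph{null} if $\langle z,z\rangle=0$.

\begin{lemma}\label{cone}
Let $Z$ be a set of pairwise non-proportional null vectors. For every
$f:Z\to{\mathbb R}$,
$$\epsilon_c\sum_{z,w\in Z}f(z)f(w)\,h(\langle z,w\rangle)
\ge-\lambda\sum_{z\in Z}f(z)^2.$$
\end{lemma}

\begin{proof}
Let $r\ne0$ and $v\in\F_q^n$. Apply (\ref{gauss}) in each coordinate. Since $n$
is even we have $\eta(r)^n=1$, and so
$$\sum_{\xi\in\F_q^n}\chi\big(r\langle\xi,\xi\rangle+2\langle\xi,v\rangle\big)
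=\epsilon_c\,q^{\frac n2}\chi\big(-\langle v,v\rangle/r\big).$$
For $r=0$ the left side is $q^n\one_{v=0}$. Averaging over $r\in\F_q$ gives
\begin{equation}\label{selfdual}
\sum_{\langle\xi,\xi\rangle=0}\chi(2\langle\xi,v\rangle)
=q^{n-1}\one_{v=0}+\epsilon_c\,q^{\frac n2}h(\langle v,v\rangle).
\end{equation}
Now take $v=sz-s'w$ with $z,w\in Z$ and $s,s'\ne0$. Then
$\langle v,v\rangle=-2ss'\langle z,w\rangle$, and $v=0$ exactly when $z=w$ and
$s=s'$. Expanding the square below by (\ref{selfdual}), we find
\begin{align*}
0&\le\sum_{\langle\xi,\xi\rangle=0}
\Big|\sum_{z\in Z}\sum_{s\ne0}f(z)\chi(2\langle\xi,sz\rangle)\Big|^2\\
&=(q-1)q^{n-1}\sum_zf(z)^2
+\epsilon_c(q-1)^2q^{\frac n2}\sum_{z,w}f(z)f(w)\,h(\langle z,w\rangle).
\end{align*}
Divide by $(q-1)^2q^{\frac n2}$ and note that $q^{\frac n2-1}/(q-1)=\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}\label{secsph}

Let $f\in{\mathbb R}^S$ satisfy $\sum_xf(x)^2=1$.

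\medskip\noindent
\emph{The case $t=\pm1$.} For every $c\neq0$, the vectors $(x,1,0)$ with
$x\in S$ are null and pairwise non-proportional, and
$$\langle(x,1,0),(y,1,0)\rangle=x\cdot y-1.$$
Lemma \ref{cone} gives $\epsilon_c\,f^TA_1f\ge-\lambda$. The matrix $A_1$ does
not depend on $c$, whereas $\epsilon_c$ takes both signs. Therefore
\begin{equation}\label{one}
|f^TA_1f|\le\lambda.
\end{equation}
Since $A_1$ is symmetric, its norm is at most $\lambda$. The same is true of
$A_{-1}$, which is obtained from $A_1$ by the column permutation $y\mapsto-y$.

\medskip\noindent
\emph{The case $t\ne\pm1$.} Choose $c=1-t^2$. Then the $2|S|$ vectors
$$(x,1,0)\quad\text{and}\quad(x,t,1),\qquad x\in S,$$
are null and pairwise non-proportional. The product of two vectors of the same
kind is $x\cdot y-1$. The product of two vectors of different kinds is
$x\cdot y-t$. Apply Lemma \ref{cone} with weight $f(x)$ at $(x,1,0)$ and weight
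$\pm f(x)$ at $(x,t,1)$. After division by $2$ it reads
$$\epsilon_c\big(f^TA_1f\pm f^TA_tf\big)\ge-\lambda.$$
Both choices of sign are allowed, so by (\ref{one}),
$$|f^TA_tf|\le\lambda+\epsilon_c\,f^TA_1f\le2\lambda.$$
As $A_t$ is symmetric, its norm is at most $2\lambda$.

\medskip
Finally, $R(t)=\sum_{x,y\in E}A_t(x,y)$ for $E\subset S$, and $2q/(q-1)\le3$.
This gives (\ref{sphpoint}) and completes the proof.

\section{Distances: Proof of Theorem \ref{sphere}}

For $x,y\in S$ we have $\|x-y\|=2-2x\cdot y$. Thus, for $E\subset S$, the
distance $2-2t$ occurs if and only if $\nu(t)>0$.

\subsection{Proof of claim (i)}

The sphere omits the origin and meets each $l_k$ at most twice. Each vector
therefore occurs at most twice as $sx$ in (\ref{var}). Plancherel's identity
$\sum_k|\widehat E(k)|^2=q^{-d}|E|$ gives
$$\sum_tR^2(t)\le2q^{d-1}|E|^2.$$
Every $t$ with $\nu(t)=0$ contributes $|E|^4q^{-2}$ to this sum. The number of
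such $t$ is thus at most $2q^{d+1}|E|^{-2}<\frac29q$.

\subsection{Proof of claims (ii) and (iv)}

If $d$ is even and $|E|>3q^{\frac d2}$, then (\ref{sphpoint}) shows that for
every $t$,
$$\nu(t)\ge\frac{|E|}q\Big(|E|-3q^{\frac d2}\Big)>0.$$
This is (ii). If $d$ is odd, then $E\times\{0\}$ lies on the unit sphere of
$\F_q^{d+1}$ and has the same distances as $E$. So (iv) is a special case of
(ii) in dimension $d+1$.

\subsection{Proof of the optimality claims (iii) and (v)}\label{secopt}

Appending a zero coordinate to an example for (v) in dimension $d-1$ gives an
example for (iii). It remains to prove (v).

Let $d=2k+1$ and $\alpha=(-1)^k$. Two non-degenerate quadratic forms of the
same rank over $\F_q$ are equivalent if their determinants differ by a square
factor (\cite[Chapter IV, \S1.7]{Se73}). We may therefore choose linear
coordinates in which
$$\|x\|=\alpha w^2+u_1v_1+\dots+u_kv_k.$$
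For $a\in\F_q^*$ and $b\in\F_q$, let $L(a,b)$ consist of the $q^{k-1}$ points
with
$$w=\frac ba,\qquad u_1=\frac1a,\qquad v_1=\frac{a^2-\alpha b^2}a,\qquad
v_2=\dots=v_k=0,$$
and $u_2,\dots,u_k$ arbitrary. These sets are pairwise disjoint and lie in $S$.
For $x\in L(a,b)$ and $y\in L(a',b')$ we have
\begin{equation}\label{four}
4-\|x-y\|=\|x+y\|=2+2\alpha ww'+u_1v_1'+u_1'v_1
=\frac{(a+a')^2-\alpha(b-b')^2}{aa'}.
\end{equation}
It suffices to find $\Omega\subset\F_q^*\times\F_q$ with
$|\Omega|\ge(q^2-1)/4$ such that the last numerator is non-zero for all
$(a,b),(a',b')\in\Omega$. The union $E$ of the corresponding sets $L(a,b)$
then has $4\notin\Delta(E)$, and
$$|E|\ge\frac{q^2-1}4\,q^{k-1}\ge\frac29q^{\frac{d+1}2}.$$
Let $P\subset\F_q^*$ contain exactly one element of each pair $\{s,-s\}$.

\subsubsection{Construction when $\alpha$ is not a square}

Take $\Omega=P\times\F_q$, which has $q(q-1)/2\ge(q^2-1)/4$ elements. The
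numerator in (\ref{four}) can vanish only if $a+a'=0$, and this is impossible
for $a,a'\in P$.

\subsubsection{Construction when $\alpha$ is a square}

Write $\alpha=\beta^2$ and take
$$\Omega=\{(a,b):\ \beta b+a\in P,\ \ \beta b-a\notin P\}.$$
These conditions force $a\ne0$, and $|\Omega|=|P|(q-|P|)=(q^2-1)/4$. The
numerator in (\ref{four}) equals
$$\big[(\beta b+a)-(\beta b'-a')\big]\cdot\big[(\beta b'+a')-(\beta b-a)\big].$$
Each factor is an element of $P$ minus an element outside $P$, so neither is
zero. This completes the proof of Theorem \ref{sphere}.

\end{document}
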